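# Discrete Bulk Reconstruction with Horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aaronson and Pollack showed that, for a *pure* state on a circle divided into $N$ regions, contiguous entropies obeying Strong Subadditivity are always the min-cuts of a planar graph, which can be built in linear time. They left open the case of *mixed* states, where the bulk contains a horizon. We solve that case. We give necessary and sufficient conditions for the $N^2-N+1$ contiguous entropies to come from a graph on an annulus. The conditions can be tested in linear time, and when they hold we build, in linear time, a universal graph with an optimal $O(N^2)$ vertices. Unlike in the pure case, the realizable data do not form a convex set. The construction extends to wormholes with any number of boundaries, and for contiguous data on two boundaries it again succeeds whenever a planar solution exists. If planarity is dropped, we show that weak monotonicity and the cyclic inequalities characterize the realizable data up to Bell pairs. It follows that every superbalanced holographic inequality among contiguous regions is a nonnegative combination of cyclic inequalities. Finally, planar reconstruction is $\mathsf{NP}$-hard once the input regions may have three components.

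## 1 Introduction

In AdS/CFT, the Ryu–Takayanagi (RT) formula [1] turns entropies of boundary regions into areas of minimal surfaces in the bulk. If the bulk is modeled by a weighted graph, the minimal surfaces become min-cuts [2]. Bulk reconstruction then becomes an algorithmic question: given some min-cut values, find a graph that has them.

Aaronson and Pollack [3] answered this question for the contiguous regions of one circular boundary in a pure state. Their *diamondwork* graph is planar, has $O(N^2)$ vertices, and reproduces any such data that obey Strong Subadditivity. Purity, however, excludes the thermal state dual to a black hole, as well as each side of a wormhole. They identified mixed states as a central obstacle to going further, and asked whether their constructions have versions for a mixed boundary or for several boundaries [3, Sections 4 and 5]. This paper gives such versions.

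### 1.1 Our Results

Our main result, Theorem 3.3, removes the purity assumption with no loss in asymptotic size or running time. From the input we compute one number $c_j$ for each atomic region. A planar bulk graph with a horizon exists if and only if

1. the data obey Strong Subadditivity and weak monotonicity,
2. every $c_j$ is nonnegative, and
3. the $c_j$ sum to at least the entropy of the whole boundary.

A single graph, which we call the *funnel*, then works for every input, and only its edge weights vary. For pure states the last two conditions are automatic, so we recover the characterization in [3]. The funnel also agrees with every other planar solution on all $2^N$ boundary regions.

We prove three further results.

- **Non-planar graphs.** Mixed-state data have some graph model, after adding Bell pairs between atomic regions, exactly when they obey weak monotonicity and the cyclic inequalities of [2]. These exponentially many inequalities can be checked in $O(N^3)$ time (Theorem 4.3).
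- **Wormholes.** Gluing funnels gives a linear-time construction for $k$ boundaries. For contiguous data it is complete when $k=2$, and complete for larger $k$ under a nondegeneracy assumption (Theorem 5.1).
- **Hardness.** Aaronson and Pollack raised the possibility that embeddable reconstruction from arbitrary regions lies in $\mathsf{NP}\cap\mathsf{coNP}$, or even in $\mathsf P$. We show that it is $\mathsf{NP}$-hard (Theorem 5.2).

We do not determine whether the added Bell pairs are ever needed, and our wormhole construction does not take regions spanning several boundaries as input.

### 1.2 Horizons and Min-Cut

Outside a black hole, an interval has two candidate RT surfaces. One is a geodesic homotopic to the interval. The other is the geodesic of the complementary interval, together with the horizon. The range of intervals for which the second wins is the *entanglement plateau* [4].

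Our starting point is that the input reveals the plateau, since it is where the Araki–Lieb inequality is saturated. Off the plateau, min-cuts keep their values when the graph is unwrapped around the horizon. Ordinary entropy inequalities in the unwrapped graph then give new constraints on the data, and these constraints turn out to be exactly what a construction needs.

### 1.3 Previous Work

The closest work is [3]. We reuse its chord weights and its way of routing chords through a diamond lattice. By planar duality, the pure case is the problem of realizing distances between terminals on one face. That problem was characterized in [5], with quadratic-size constructions in [6, 7] and recent work on minimum-size and directed realizations in [8, 9]. For arbitrary regions, Hubeny and Rota [10] characterize the full entropy vectors realized by simple trees. We know of no earlier solution to the mixed-state problem.

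Several of our ingredients have continuum ancestors. The chord weights discretize the Crofton form on kinematic space [11], and unwrapping is familiar from entwinement [12]. The sum of the $c_j$ is a differential entropy [13]. See [14] for the relation between differential entropy and the cyclic inequalities, and for a two-sided Crofton formula.

The star graphs of Section 4 are the perfect tensors of [15]. The decomposition in Lemma 4.2 is in essence a case of the theorems of Okamura–Seymour [16] and Lins [17]. We prove it directly using differences of distances, in the spirit of Tiskin [18].

## 2 Preliminaries

### 2.1 Statement of the Problem

There are $N\ge3$ atomic regions, or *sites*, labeled $1,\dots,N$ around a circle. An *interval* is a set of cyclically consecutive sites. It is *proper* unless it is $\emptyset$ or $[N]$. We write $[i,j]$ for the proper interval running from $i$ to $j$, and $I^c=[N]\setminus I$.

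A *graph model* $G$ is a finite undirected graph with nonnegative edge weights and $N+1$ terminals: the sites and a *purifier* $O$. For a vertex set $W$, let $\operatorname{cap}(W)$ be the total weight of the edges with exactly one end in $W$. We call $W$ a *cut for* $R\subseteq[N]$ if the terminals in $W$ are exactly $R$. The least capacity of such a cut is $S_G(R)$.

**Problem 2.1 (mixed-state reconstruction).** *Given $S(I)\ge 0$ for every interval $I$, with $S(\emptyset)=0$, find a graph model with $S_G(I)=S(I)$ for all intervals, or report that there is none.*

We write $h=S([N])$, so the pure case is $h=0$. Running times count arithmetic operations and comparisons.

### 2.2 Planarity

A graph model is *annular* if it can be drawn without crossings in the closed unit disk, with the sites in order on the unit circle and $O$ at the origin. Equivalently, it is drawn on an annulus whose inner boundary belongs to the purifier. By adding edges of weight zero, we may assume whenever convenient that an annular graph is connected and that consecutive sites are joined along the circle.

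### 2.3 Entropic Inequalities

Checking one edge at a time shows that $\operatorname{cap}(X)+\operatorname{cap}(Y)$ is at least each of

$$\operatorname{cap}(X\cap Y)+\operatorname{cap}(X\cup Y),\qquad \operatorname{cap}(X\setminus Y)+\operatorname{cap}(Y\setminus X),\qquad \operatorname{cap}(X\triangle Y). \tag{2.1}$$

The function $S_G$ inherits all three inequalities.

For a proper interval $J=[i,j]$ with at least two sites, define

$$w_J=\tfrac12\big(S(J\setminus i)+S(J\setminus j)-S(J)-S(J\setminus\{i,j\})\big).$$

Sums of $w_J$ will always range over such intervals. We say that the data obey *Strong Subadditivity* (SSA) if every $w_J\ge0$.

Next put

$$g(I)=S(I)-S(I^c).$$

The data obey *weak monotonicity* (WM) if $g(I)\le g(J)$ for all intervals $I\subseteq J$. It suffices to check the $O(N^2)$ pairs that differ by one site. WM includes the Araki–Lieb inequality $|g(I)|\le h$. Every graph model obeys SSA and WM, the latter by the second inequality of (2.1) applied to $J$ and $I^c$.

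Every graph model also obeys the *cyclic inequalities* [2]. For each partition of the circle into consecutive nonempty intervals $A_1,\dots,A_{2k+1}$ with $k\ge1$, and with indices read cyclically,

$$\sum_t S(A_t\cdots A_{t+k})\ \ge\ h+\sum_t S(A_t\cdots A_{t+k-1}). \tag{2.2}$$

The case $k=1$ is monogamy of mutual information.

### 2.4 Entropies from Contiguous Data

In a disk, contiguous entropies determine all the others [19, 3]. This remains true with a horizon.

**Proposition 2.2 (contiguous data still suffice).** *If $G$ is annular, then for every $R\subseteq[N]$,*

$$S_G(R)=\min\Big\{\sum_t S_G(I_t)\ :\ I_1,\dots,I_m\text{ are intervals and }I_1\triangle\cdots\triangle I_m=R\Big\}.$$

*Proof.* The third inequality of (2.1) gives "$\le$". Conversely, let $W$ be a min-cut for $R$. In a connected graph, the edges leaving $W$ form a disjoint union of bonds, meaning cuts with both sides connected. Let $W_t$ be the side of the $t$-th bond that omits $O$. Then $\operatorname{cap}(W)=\sum_t\operatorname{cap}(W_t)$. Also $W=W_1\triangle\cdots\triangle W_m$, since both sets omit $O$ and have the same edges leaving them. The sites in $W_t$ form an interval, since otherwise two disjoint paths in the disk would join interleaved pairs of sites. ∎

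## 3 The Single Mixed Boundary Case

### 3.1 Chords and Spokes

Assume WM. We define a family $\mathcal D$ of *shallow* intervals. It contains all single sites, together with

- every proper interval with $g(I)<h$, if $h>0$;
- every proper interval that omits site $N$, if $h=0$.

In either case WM gives two properties.

**(D1)** Nonempty subintervals of shallow intervals are shallow.

**(D2)** If a proper interval $I$ is not shallow, then $I^c$ is shallow and $S(I)=h+S(I^c)$.

Each shallow interval $J=[i,j]$ with $i\ne j$ will contribute a *chord* of weight $w_J$ from $i$ to $j$. Whatever remains of $S(j)$ will be carried toward the horizon by a *spoke*, of weight

$$c_j=S(j)-\sum_{J\in\mathcal D:\ j\text{ is an endpoint of }J}w_J. \tag{3.1}$$

Let $C=\sum_j c_j$.

These numbers have a simpler form. For a proper interval $R$ that begins at $j$, the definition of $w_J$ telescopes to

$$S(R)-S(R\setminus j)=S(j)-2\sum_{J\subseteq R:\ J\text{ begins at }j}w_J. \tag{3.2}$$

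The mirror-image identity holds for intervals that end at $j$. Let $R_j$ and $L_j$ be the longest shallow intervals that begin and end at $j$, respectively, and put

$$\rho_j=S(R_j)-S(R_j\setminus j),\qquad \lambda_j=S(L_j)-S(L_j\setminus j).$$

By (D1) and (3.2),

$$c_j=\tfrac12(\rho_j+\lambda_j),\qquad C=\sum_jS(j)-2\sum_{J\in\mathcal D}w_J=\sum_j\rho_j. \tag{3.3}$$

Thus, when $h>0$, $C$ is the differential entropy along the edge of the plateau. Summing (3.2) also gives, for every proper interval $I$,

$$S(I)=\sum_{j\in I}S(j)-2\sum_{J\subseteq I}w_J. \tag{3.4}$$

### 3.2 Unwrapping the Horizon

Let $G$ be annular and let $m\ge2$. Define $G_m$ as the preimage of the drawing of $G$ under the map $\zeta\mapsto\zeta^m$ of the unit disk. It has $mN$ sites, one purifier, and $m$ copies of every edge and every bulk vertex. Each edge keeps its weight.

A proper interval $I$ lifts to $m$ intervals of $G_m$. Let $S_m(I)$ be the min-cut value in $G_m$ of *one* of these lifts. By symmetry, the choice does not matter.

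**Lemma 3.1 (unwrapping).** *Let $G$ be annular, with $S=S_G$ and $h=S([N])$. For every proper interval $I$, we have $S_m(I)\ge S(I)$ and*

$$S(I)=\min\{S_m(I),\ h+S_m(I^c)\}. \tag{3.5}$$

*Moreover, the set of all sites of $G_m$ has entropy at least $mh$.*

*Proof.* Take a maximum flow in $G$ from $I$ to the other terminals, and copy it onto every lifted edge. The lifted flow is conserved at bulk vertices, and its net outflow from one lift of $I$ is $S(I)$. Hence $S_m(I)\ge S(I)$. Lifting a maximum flow from $[N]$ to $O$ proves the last claim in the same way. Since $S(I)\le h+S(I^c)$, we also get "$\le$" in (3.5).

For "$\ge$", call a vertex set $X\not\ni O$ *unwound* if no cycle of the induced subgraph $G[X]$ encloses $O$. Each component of $G[X]$ then lifts to $m$ disjoint copies. Choosing one copy of each component gives a set in $G_m$ with the same capacity as $X$. If $X$ is a cut for a proper interval $K$, then the sites of $K$ are joined along the circle, so the chosen set is a cut for a single lift of $K$. Therefore

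$$\operatorname{cap}(X)\ge S_m(K)\quad\text{for every unwound cut }X\text{ for }K. \tag{3.6}$$

Let $W$ be a min-cut for $I$. Discarding the components that contain no site, we may assume that $G[W]$ is connected. If $W$ is unwound, we are done by (3.6).

Otherwise some cycle $\gamma$ in $G[W]$ encloses $O$. Split the complement of $W$ into the set $X_{\rm in}$ inside $\gamma$ and the set $X_{\rm out}$ outside it. No edge joins these sets, so

$$\operatorname{cap}(W)=\operatorname{cap}(X_{\rm in})+\operatorname{cap}(X_{\rm out}).$$

The only terminal in $X_{\rm in}$ is $O$, so $\operatorname{cap}(X_{\rm in})\ge h$. The set $X_{\rm out}$ is a cut for $I^c$, and it is unwound. Indeed, a cycle in $X_{\rm out}$ around $O$ would enclose $\gamma$, and hence all of the connected set $W$. That is impossible because $W$ reaches the unit circle. By (3.6), $\operatorname{cap}(W)\ge h+S_m(I^c)$. ∎

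**Lemma 3.2 (spoke conditions).** *If the data have an annular model, then every $c_j\ge0$ and $C\ge h$. When $h=0$, these inequalities follow from SSA and WM alone.*

*Proof.* If $h=0$, then WM gives $S(I)=S(I^c)$. For $j<N$ we have $R_j=[j,N-1]$ and $L_j=[1,j]$. Substituting in (3.3) gives $c_1=w_{[N,1]}$, and $c_j=w_{[j,N]}$ for $1<j<N$. Also $c_N=S(N)$. All of these are nonnegative.

Now let $h>0$, and let $G$ be an annular model. If $g(I)<h$, then $S(I)<h+S(I^c)\le h+S_m(I^c)$. So Lemma 3.1 gives

$$S_m(I)=S(I)\quad\text{whenever }g(I)<h. \tag{3.7}$$

Fix a site $j$. If $g(j)=h$, then no larger interval containing $j$ is shallow, and $c_j=S(j)\ge h$. Otherwise (3.7) applies to $L_j$, $R_j$ and their subintervals. Lift $L_j$ and $R_j$ to $G_2$ so that they share a copy of $j$. Each has fewer than $N$ sites, so on a circle of $2N$ sites they share nothing else. The second inequality of (2.1), applied in $G_2$, gives

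$$S(L_j)+S(R_j)\ge S(L_j\setminus j)+S(R_j\setminus j).$$

This says that $c_j\ge0$.

It remains to show $C\ge h$. This is now clear if some site has $g(j)=h$, so suppose none does. Number the sites of $G_m$ from $1$ to $mN$, and let $F(t)$ be the entropy of $\{t,\dots,mN\}$ in $G_m$. For $t\le(m-1)N$, the lift of $R_t$ beginning at $t$ lies inside that set, where subscripts are read modulo $N$. Apply the first inequality of (2.1) to this lift and $\{t+1,\dots,mN\}$. With (3.7), it gives $F(t)-F(t+1)\le\rho_t$. Subadditivity and (3.7) also give $F((m-1)N+1)\le\sum_jS(j)$. Therefore

$$mh\le F(1)\le(m-1)C+\sum_jS(j).$$

Dividing by $m$ and letting $m\to\infty$ completes the proof. ∎

### 3.3 The Funnel Construction

**Theorem 3.3 (funnel graph).** *Contiguous data on $N$ sites have an annular model if and only if they obey SSA and WM, every $c_j$ is nonnegative, and $C\ge h$. These conditions can be tested in $O(N^2)$ time. When they hold, the data are realized by a fixed annular graph with $N^2-N+2$ vertices and $2N^2-3N+1$ edges, whose weights can be computed in $O(N^2)$ time.*

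*Proof.* Necessity follows from Section 2.3 and Lemma 3.2. For sufficiency we define the graph, compute its min-cuts, and compare them with the input.

*The graph.* Take a vertex $v_J$ for each proper interval $J$, identifying $v_{\{j\}}$ with site $j$. Join $v_J$ to $v_{J'}$ whenever $J'$ is $J$ plus one site. Join the $N$ vertices with $|J|=N-1$ to a new vertex $z$. Call the result $H_0$. The funnel $H$ is $H_0$ plus one more edge, the *throat*, which joins $z$ to $O$ and has weight $h$.

To draw $H_0$, put the intervals of each size on a circle, with larger intervals further inward. Place each vertex at the angle of its interval's midpoint, and put $z$ at the origin. This makes $H_0$ annular with $z$ as its purifier. The throat fits into any face incident to $z$, so $H$ is annular too. It has $N(N-1)+2$ vertices and $2N(N-2)+N+1$ edges.

For each shallow $J=[i,j]$ with $i\neq j$, lay a chord of weight $w_J$ along the path

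$$[i,i],\ [i,i+1],\ \dots,\ [i,j],\ [i+1,j],\ \dots,\ [j,j].$$

For each site $j$, lay a spoke of weight $c_j$ along

$$[j,j],\ [j,j+1],\ \dots,\ [j,j+N-2],\ z.$$

The weight of an edge of $H_0$ is the total weight of the paths that use it, which is nonnegative by hypothesis. By (3.1), the paths ending at site $j$ have total weight $S(j)$.

*The min-cuts of $H_0$.* For a proper interval $I$, put

$$d(I)=\sum_{j\in I}S(j)-2\sum_{J\in\mathcal D,\ J\subseteq I}w_J.$$

We claim that a lift $\tilde I$ of $I$ has entropy $d(I)$ in the double cover of $H_0$. Apart from $z$, the vertices of this cover are the nonempty intervals with fewer than $N$ sites on a circle of $2N$ sites. A lifted chord has both ends in $\tilde I$ only if its interval lies inside $\tilde I$, because the two intervals are too short to cover the circle. So the lifted paths with exactly one end in $\tilde I$ have total weight $d(I)$.

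Every cut for $\tilde I$ severs each of these paths. The cut $\{v_J:J\subseteq\tilde I\}$ severs each exactly once. It severs no other path, since chords inside $\tilde I$ stay inside the cut, and every interval on a path contains a site at which that path ends. This proves the claim.

Every cut for $[N]$ in $H_0$ severs all the spokes, and the cut omitting only $z$ severs nothing else. So $S_{H_0}([N])=C$, and Lemma 3.1 gives

$$S_{H_0}(I)=\min\{d(I),\ C+d(I^c)\}.$$

*The min-cuts of $H$.* A cut for $I$ that omits $z$ is a cut for $I$ in $H_0$. A cut that contains $z$ pays for the throat, and its complement in $H_0$ is a cut for $I^c$. Since $C\ge h\ge 0$,

$$S_H(I)=\min\{S_{H_0}(I),\ h+S_{H_0}(I^c)\}=\min\{d(I),\ h+d(I^c)\}. \tag{3.8}$$

Likewise $S_H([N])=\min\{C,h\}=h$.

*Comparison with the input.* By (3.4) and SSA, $d(I)\ge S(I)$ for every proper $I$. By (D1), equality holds when $I$ is shallow. Both terms in (3.8) are therefore at least $S(I)$, the second by Araki–Lieb. If $I$ is shallow, the first equals $S(I)$. Otherwise the second does, by (D2). Hence $S_H(I)=S(I)$.

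*Running time.* SSA, WM, the family $\mathcal D$ and the sums (3.1) each take $O(N^2)$ time. The edge from $[i,j-1]$ to $[i,j]$ has weight $c_i$ plus the sum of $w_J$ over shallow $J\supseteq[i,j]$ beginning at $i$. The edge from $[i+1,j]$ to $[i,j]$ has weight equal to the sum over shallow $J\supseteq[i,j]$ ending at $j$. The edges at $z$ have weights $c_1,\dots,c_N$ and $h$. Accumulating the sums from the center outward takes constant time per edge. ∎

Combining this with Proposition 2.2 gives the following. For an annulus with undivided inner boundary, it improves the $O(N^4)$ bound of [3, Theorem 4.4].

**Corollary 3.4.** *For every annular graph $G$, the funnel built from its contiguous entropies satisfies $S_H(R)=S_G(R)$ for all $R\subseteq[N]$.*

**Proposition 3.5 (the size is optimal).** *Some data with an annular model require at least $N^2-N+1$ edges in every graph model, and hence $\Omega(N^2)$ vertices in every annular one.*

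*Proof.* Take $h=N-1$ and $S(I)=|I|-\varepsilon|I|^2$ for proper $I$. Then $w_J=\varepsilon$, and $g(I)=(2|I|-N)(1-\varepsilon N)$ for proper $I$. For small $\varepsilon>0$, all proper intervals are shallow, $c_j=1-\varepsilon(2N-3)$, and every condition of Theorem 3.3 holds strictly. So an open subset of $\mathbb R^{N^2-N+1}$ has annular models.

As its weights vary, a graph with $m$ edges produces data in a finite union of subspaces of dimension at most $m$. Countably many proper subspaces cannot cover an open set. The vertex bound follows from Euler's formula, after merging parallel edges. ∎

### 3.4 Funnel Examples

First, suppose that $h>0$ and that every interval of $k$ sites has the same entropy $S_k$. Let $K$ be the largest shallow size. Given SSA and WM, the spoke conditions reduce to the single inequality

$$N(S_K-S_{K-1})\ge h.$$

For a BTZ black hole, an interval of angle $\theta$ below the plateau has entropy $a\log\sinh(b\theta)+\text{const}$, and $h=2\pi ab$, for positive constants $a,b$. The slope $ab\coth(b\theta)$ exceeds $ab$, so $C>h$ whenever $K\ge2$. The spokes carry more weight than the horizon does, which is why the funnel needs its throat.

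Second, take the example from [3, Section 4] with $N=3$, $S_1=4$, $S_2=5$ and $h=4$. Each $c_j$ equals $1$, so $C<h$. Here the condition $C\ge h$ is monogamy of mutual information.

Third, let $N=4$, and take the graph with unit edges $\{1,3\}$, $\{2,O\}$ and $\{4,O\}$. Then $h=2$, $R_1=\{1,2,3\}$ and $L_1=\{3,4,1\}$. We find $\rho_1=\lambda_1=1-2=-1$, so $c_1<0$. These data have a graph model but no annular one. Yet the edge $\{1,3\}$ alone is annular, and so are the other two edges together. Thus the annular data do not form a convex set, and no list of linear inequalities can replace the test in Theorem 3.3.

## 4 The Non-Planar Case

The last example shows that, for mixed states, arbitrary graphs can do more than annular ones. We now determine what they can do up to Bell pairs.

Let $\beta_{ij}$ be the data of a unit edge between sites $i$ and $j$, that is, a Bell pair. For a set $T$ of sites of odd size, let $\sigma_T$ be the data of a star whose center has unit edges to $O$ and to each site of $T$:

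$$\sigma_T(I)=\min\{|I\cap T|,\ |T|+1-|I\cap T|\}.$$

Let $\operatorname{maj}_T(I)$ be $1$ if $I$ contains a majority of $T$, and $0$ otherwise. Then

$$\sigma_T(I)-\sigma_T(I^c)=2\operatorname{maj}_T(I)-1. \tag{4.1}$$

In this section the data may be arbitrary reals with $S(\emptyset)=0$. We work with

$$x(I)=\tfrac12\big(h+g(I)\big),$$

which is unaffected by adding any $\beta_{ij}$. It satisfies $x(\emptyset)=0$ and $x(I)+x(I^c)=h$. WM says that $x$ is monotone, and (2.2) says that

$$\sum_t x(A_t\cdots A_{t+k-1})\le kh. \tag{4.2}$$

### 4.1 Cyclic Inequalities as Shortest Paths

To the grid point $(i,j)\in\{0,\dots,N\}^2$ associate the interval $\{i+1,\dots,j\}$, which is empty if $j\le i$. Write $x(i,j)$ for its $x$-value.

A *route from $e$* starts at $(0,e)$, moves along the line $i=0$ to some point $(0,a)$, and afterwards takes only unit steps that increase $i$ or $j$. Its *cost* is the sum of the absolute changes in $x$. Let $\delta_e(i,j)$ be the least cost of a route from $e$ to $(i,j)$. Dynamic programming computes all these numbers in $O(N^3)$ time.

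**Lemma 4.1 (odd cycles).** *WM and the cyclic inequalities imply $\delta_i(i,N)\ge h$ for every $i$.*

*Proof.* We first show that if $I_0,\dots,I_{2k}$ are intervals, each disjoint from the next in cyclic order, then

$$\sum_t x(I_t)\le kh. \tag{4.3}$$

By WM, any two disjoint intervals have $x$-values summing to at most $h$. If some $I_t$ is empty, then (4.3) follows by pairing off the others. This covers $k=0$, and we proceed by induction on $k$. If two non-consecutive members are disjoint, they close up a shorter odd cycle. The remaining members form a path with an even number of vertices, and we pair them off.

So suppose that all members are nonempty and only consecutive ones are disjoint. Then none contains another. Indeed, $I_s\subseteq I_t$ would force $s$ and $t$ to have the same two neighbors, which cannot happen in an odd cycle. In particular, the first sites of the $I_t$ are distinct. Cutting the circle just before each of them gives a partition into $2k+1$ intervals.

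If $I_s$ begins inside $I_t$, then it contains the last site of $I_t$. The members that begin inside $I_t$ are therefore pairwise non-consecutive, so there are at most $k$ of them. Hence $I_t$ lies within the $k$ consecutive parts starting at its own first site. Now (4.3) follows from WM and (4.2).

A route from $i$ to $(i,N)$ leads from an interval to its complement, with each interval containing or contained in the next. By repeating terms, we can write it as

$$K_0\subseteq K_1\supseteq K_2\subseteq\cdots\subseteq K_{2k+1}=K_0^c.$$

Put $I_t=K_t$ for even $t$ and $I_t=K_t^c$ for odd $t$, so that $I_{2k+1}=I_0$. Consecutive $I_t$ are disjoint, and step $t$ costs $h-x(I_t)-x(I_{t+1})$. By (4.3), the total cost is at least $(2k+1)h-2kh=h$. ∎

### 4.2 The Star Construction

**Lemma 4.2 (majority decomposition).** *Suppose that WM holds and $\delta_i(i,N)\ge h$ for every $i$. Then $x=\sum_T\mu_T\operatorname{maj}_T$, with $\mu_T\ge0$ and $\sum_T\mu_T=h$. Such a decomposition can be found in polynomial time.*

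*Proof.* For each site $e$, define

$$\nu_e=x(0,e)-x(0,e-1),\qquad x_e=\tfrac12(\nu_e+\delta_{e-1}-\delta_e).$$

Since $|\delta_e-\delta_{e-1}|\le\nu_e$, we have $0\le x_e\le\nu_e$. Every point can be reached from $0$, and from $N$, by a route along which $x$ is monotone. So $\delta_0=x$ and $\delta_N=h-x$, and telescoping gives $\sum_e x_e=x$.

*Each $x_e$ is monotone.* Let $P=(i,j)$ and $P'=(i',j')$, with $i'\le i$ and $j'\ge j$. We must show that

$$\delta_{e-1}(P)+\delta_e(P')\le\delta_e(P)+\delta_{e-1}(P').$$

Take optimal routes from $e$ to $P$ and from $e-1$ to $P'$. Suppose their initial moves end at $(0,a)$ and $(0,a')$, respectively. If $a'>a$, exchange the two starting points. This does not increase the total cost, because $x(0,\cdot)$ is monotone. If $a'\le a$, then the second staircase starts weakly below the first and ends weakly above it and to its left. So they share a point, and we exchange their tails there. Either way we obtain routes from $e-1$ to $P$ and from $e$ to $P'$ of no greater total cost.

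*Boundary values.* Since $\delta_e(0,j)=|x(0,e)-x(0,j)|$, the value $x_e(0,j)$ is $\nu_e$ if $e\le j$ and $0$ otherwise. Also

$$\sum_{e\le i}x_e(i,N)=\tfrac12\big(x(0,i)+x(i,N)-\delta_i(i,N)\big)\le0,$$

so $x_e(i,N)=0$ for $e\le i$. The remaining terms sum to $x(i,N)=\sum_{e>i}\nu_e$, so $x_e(i,N)=\nu_e$ for $e>i$.

*Level sets.* Call the nonempty intervals $\{i+1,\dots,j\}$ *linear*. Fix $e$ and $0\le\tau<\nu_e$, and let $U$ be the family of linear intervals on which $x_e>\tau$. It is closed upward. By the boundary values, it contains $\{1,\dots,e\}$ and $\{e,\dots,N\}$, and all its members contain $e$. So the maximal non-members that contain $e$ have the form $\{i_s+1,\dots,j_s-1\}$ for $s=1,\dots,k$, where $k\ge0$ and

$$1\le i_1<\cdots<i_k<e<j_1<\cdots<j_k\le N.$$

Let $T$ consist of these $2k+1$ sites. Suppose a linear interval contains $e$, exactly $p$ of the $i_s$, and exactly $q$ of the $j_s$. It lies in the $s$-th maximal non-member if and only if $q<s\le k-p$. So it belongs to $U$ if and only if $p+q\ge k$. A linear interval that omits $e$ contains at most $k$ sites of $T$. Hence the indicator of $U$ is $\operatorname{maj}_T$.

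Integrating over $\tau$ and summing over $e$ gives the decomposition on linear intervals, with total weight $\sum_e\nu_e=h$ and $O(N^3)$ terms. Every other interval is the complement of a linear one, so the decomposition holds there too. ∎

**Theorem 4.3 (stars and Bell pairs).** *The following are equivalent.*

1. *$S$ obeys WM and the cyclic inequalities.*
2. *$S=\sum_T\mu_T\sigma_T+\sum_{i<j}b_{ij}\beta_{ij}$, for some $\mu_T\ge0$ and real $b_{ij}$.*
3. *$S+\sum_{i<j}a_{ij}\beta_{ij}$ has a graph model, for some $a_{ij}\ge0$.*

*These conditions can be tested in $O(N^3)$ time, and the graph can be built in polynomial time. If $S$ also obeys SSA, we can take every $a_{ij}\le h$. If every $w_J\ge h$, we can take every $a_{ij}=0$.*

*Proof.* Assume (1), and take the $\mu_T$ from Lemmas 4.1 and 4.2. By (4.1), the remainder $S'=S-\sum_T\mu_T\sigma_T$ satisfies $S'(I)=S'(I^c)$. Such data form a space of dimension $\binom N2$. As in the bulkless construction of [3], the $\beta_{ij}$ are a basis for it, because $w_J(\beta_{ij})$ is $1$ when $i,j$ are the endpoints of $J$ and $0$ otherwise. This proves (2), with $b_{ij}=w_J(S')$ for any proper $J$ with those endpoints.

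Given (2), put $a_{ij}=\max\{0,-b_{ij}\}$. Entropies add when graphs share only their terminals, so (3) follows. Finally, (3) implies (1), since the conditions in (1) hold for all graphs and depend only on $x$.

This argument also shows that the hypotheses of Lemma 4.2 are equivalent to (1), which gives the $O(N^3)$ test. Adding one site changes $\sigma_T$ by at most $1$, so $w_J(\sigma_T)\le1$. Hence $b_{ij}\ge w_J-h$, which proves the last two claims. ∎

An entropy inequality is *superbalanced* if every single edge between two terminals saturates it [20]. The cyclic inequalities are superbalanced, although not every facet of the holographic entropy cone beyond subadditivity is [21].

**Corollary 4.4.** *Every superbalanced linear inequality that holds for all graph models, and involves only contiguous regions, is a nonnegative combination of cyclic inequalities.*

*Proof.* By Theorem 4.3, the inequality holds throughout the polyhedral cone defined by WM and (2.2). By Farkas' lemma, it is a nonnegative combination of those inequalities. Now evaluate on $S(I)=|I|$, which is a sum of edges to $O$. The given inequality is tight there, while every nontrivial instance of WM is strict. So no instance of WM appears. ∎

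## 5 The Multiple-Boundary Case

### 5.1 Gluing Funnels

Now take $k\ge2$ circular boundaries $B_1,\dots,B_k$, where $B_a$ has $N_a\ge3$ sites. The overall state is pure, so there is no purifier. The input gives the entropy of every contiguous region, meaning every interval on every boundary. Write $h_a=S(B_a)$.

Call a graph *nondegenerate* if $S(X\cup Y)<S(X)+S(Y)$ whenever all but one of the boundaries are split into two nonempty groups $X$ and $Y$. For $k=2$ this is no restriction. For $k=3$ it says that $h_1,h_2,h_3$ obey the strict triangle inequalities.

**Theorem 5.1 (wormholes).** *Suppose that the data on each boundary satisfy the conditions of Theorem 3.3, and that $h_a\le\sum_{b\ne a}h_b$ for every $a$. Then the data are realized by a universal graph on the $k$-holed sphere with $O(\sum_aN_a^2)$ vertices, whose weights can be computed in linear time. Conversely, these conditions hold for every nondegenerate graph on the $k$-holed sphere. In particular, they are necessary and sufficient when $k=2$.*

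*Proof.* Build a funnel around each hole, and merge their purifiers into one bulk vertex $o$. Let $I$ be an interval of $B_a$. The best cut for $I$ that omits $o$ has capacity $S(I)$. A cut that contains $o$ has capacity at least

$$S(B_a\setminus I)+\sum_{b\ne a}h_b\ \ge\ S(B_a\setminus I)+h_a\ \ge\ S(I).$$

So the glued graph realizes the data.

Conversely, let $G$ be a nondegenerate graph on the $k$-holed sphere. The inequalities among the $h_a$ follow from purity and subadditivity. Join consecutive sites on each boundary by edges of weight zero, and fix $a$. Let $Z$ be a min-cut for the union of the other boundaries, with all components that contain no site discarded. If $G[Z]$ were disconnected, it would split those boundaries into groups with $S(X)+S(Y)\le S(X\cup Y)$. So it is connected. Filling the other holes and contracting $Z$ to a vertex $O$ therefore gives an annular graph.

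This contraction preserves the entropy of every $I\subseteq B_a$. To see this, let $W$ be a min-cut for $I$. Let $U$ be the complement of $Z$, which is a min-cut for $B_a$. Since $W\cup U$ is also a cut for $B_a$, (2.1) gives $\operatorname{cap}(W\cap U)\le\operatorname{cap}(W)$. Thus $I$ has a min-cut disjoint from $Z$, and Theorem 3.3 applies. ∎

### 5.2 Hardness for Non-Contiguous Data

Corollary 4.5 of [3] concerns the more general problem in which the input lists arbitrary regions. That problem is hard even on a disk.

**Theorem 5.2 (three components are hard).** *It is $\mathsf{NP}$-hard to decide whether prescribed entropies on one pure boundary are realized by a graph in the disk, even if every listed region is a union of at most three intervals.*

*Proof.* We use the matching formula [19; 3, Section 2.5]. In a disk, the entropy of a union of intervals is the minimum, over matchings of their left endpoints to their right endpoints, of the total entropy of the intervals delimited by matched pairs.

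We reduce from positive 1-in-3-SAT [22], which asks for a $0/1$ assignment making exactly one variable true in each of a list of triples. For each variable $v$, create three groups of sites: a consecutive triple $r_v,s_v,t_v$, a single site $p_v$, and a single site $q_v$. Put $20$ further sites between neighboring groups, so that $N\ge65$. Define

$$S^0=\sum_{i<j}\beta_{ij}+(N-4)\sum_v\beta_{r_vt_v}.$$

Then every $w_J\ge1$, every site has entropy at most $2N-5$, and

$$S^0(r_v)+S^0(t_v)=S^0(s_v)+S^0(r_vs_vt_v)=4N-10.$$

Call the sites $r_v,s_v,p_v,q_v$ *free*. Prescribe $S=S^0$ on all intervals except the free sites and their complements. In any solution, write $S(u)=S^0(u)+\xi(u)$ for each free site $u$.

Prescribe $S(r_vt_v)=4N-10$. By the matching formula, this says that $\min\{\xi(r_v),\xi(s_v)\}=0$.

Next let $R$ consist of two or three free sites from different groups. Suppose we prescribe $S(R)=\kappa+\sum_{u\in R}S^0(u)$ with $|\kappa|\le1$, a value below $6N$. Every matching other than the one that isolates each site uses an interval with between $20$ and $N-20$ sites. That interval has entropy at least $20(N-20)>6N$. So the prescription is equivalent to $\sum_{u\in R}\xi(u)=\kappa$.

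In this way impose

$$\xi(r_v)+\xi(p_v)=0,\qquad \xi(s_v)+\xi(q_v)=0,\qquad \xi(p_v)+\xi(q_v)=-1.$$

These give $\xi(r_v)+\xi(s_v)=1$, and hence $\xi(r_v)\in\{0,1\}$. Finally, for each clause, require its three values $\xi(r_v)$ to sum to $1$. Any graph in the disk with these entropies yields a satisfying assignment.

Conversely, a satisfying assignment determines values $\xi(u)\in\{-1,0,1\}$, and hence complete pure-state contiguous data. Each $w_J$ differs by at most $1$ from its value under $S^0$, so SSA holds. Theorem 3.3 with $h=0$ supplies a graph in the disk, and the matching formula gives it the prescribed non-contiguous entropies. ∎

## 6 Discussion and Open Problems

**Removing the Bell Pairs.** Do SSA, WM and the cyclic inequalities imply that contiguous data have a graph model, with nothing added? Theorem 4.3 proves this when every $w_J\ge h$. By Corollary 4.4, any further obstruction would be an inequality that is not superbalanced. The examples of [21] suggest that this possibility should be taken seriously.

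**Regions on Two Boundaries.** Theorem 5.1 reconstructs the exterior of each horizon and joins the exteriors at one vertex. Entropies of unions of one interval from each boundary can probe geodesics that pass through the wormhole. Is planar realizability decidable in polynomial time when all of these are given? Theorem 5.2 does not settle this, because its input leaves some contiguous entropies unspecified.

**Several Horizons.** The nondegeneracy assumption in Theorem 5.1 ensures that each boundary sees a connected horizon. When it sees several black holes, geodesics can pass between them, and the plateau no longer tells us which way a geodesic goes. We do not know whether an efficient test exists for a fixed number of black holes.
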